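\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{t:main}}
\newtheorem*{thmB}{Theorem~\ref{t:basis}}
\newtheorem*{thmC}{Theorem~\ref{t:quasi}}

\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathsf V}
\newcommand{\NV}{\mathsf N}
\newcommand{\LG}{\mathsf{LG}}
\newcommand{\DLM}{\mathsf{DLM}}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Sub}{Sub}
\newcommand{\Wr}{\mathbin{\rm Wr}}

\title{From varieties of $\ell$-groups to distributive $\ell$-monoids:\\ the finite basis problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
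\maketitle

\begin{abstract}
Colacito, Galatos, Metcalfe, and Santschi proved that the finitely many laws of distributive $\ell$-monoids axiomatize the inverse-free equations of lattice-ordered groups ($\ell$-groups). We determine, both for equations and for quasiequations, which varieties of $\ell$-groups admit a theorem of this kind. The inverse-free equational theory of a non-trivial variety is finitely based, or has the finite model property, only if the variety consists of all $\ell$-groups. In particular, this answers their finite basis question for totally ordered groups. For the largest proper variety we give an explicit infinite basis. Finally, the inverse-free quasiequational theory of a variety is finitely based if and only if the variety is finitely based and satisfies a non-trivial monoid law.
\end{abstract}

\noindent\emph{Keywords:} lattice-ordered groups, distributive lattice-ordered monoids, finite basis problem, totally ordered monoids.

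\section{Introduction}

An \emph{$\ell$-group} is a group with a lattice order that is invariant under left and right translations. A \emph{distributive $\ell$-monoid} is an algebra $\langle M,\wedge,\vee,\cdot,\e\rangle$ combining a distributive lattice and a monoid in which multiplication distributes, on both sides, over both lattice operations. These algebras form varieties $\LG$ and $\DLM$. Forgetting inversion turns a member of the first into a member of the second, and no equational information beyond the axioms of $\DLM$ survives:

\begin{theorem}[Colacito, Galatos, Metcalfe, and Santschi~\cite{CGMS}]\label{t:cgms}
The varieties $\LG$ and $\DLM$ satisfy the same inverse-free equations. Moreover, $\DLM$ has the finite model property, that is, it is generated by its finite members.
\end{theorem}

For a variety $\V$ of $\ell$-groups, let $\Sub(\V)$ be the class of distributive $\ell$-monoids that embed into members of $\V$, and let $\D(\V)$ be the variety it generates. These classes are axiomatized by the inverse-free quasiequations and the inverse-free equations of $\V$, respectively. Theorem~\ref{t:cgms} says that $\D(\LG)=\DLM$. We ask for which of the continuum many varieties $\V$ either class has a finite axiomatization.

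For Abelian $\ell$-groups, Repnitski\u{\i}~\cite{Rep} found an infinite basis of $\D(\V)$ and proved that no finite one exists. For the variety of \emph{representable} $\ell$-groups, generated by the totally ordered groups, it is shown in~\cite{CGMS} that $\D(\V)$ omits some totally ordered monoid and lacks the finite model property; whether it is finitely based is left open there. If the meet is discarded along with inversion, then no non-trivial class of $\ell$-groups is finitely based, by a theorem of Metcalfe and Santschi~\cite{MS} (see also~\cite{AEI}). Theorem~\ref{t:cgms} shows that this statement fails in the presence of the meet. We prove that it has exactly one exception.

\begin{thmA}
The following are equivalent for a non-trivial variety $\V$ of $\ell$-groups:
\begin{enumerate}
\item[\rm(1)] $\V=\LG$.
\item[\rm(2)] $\D(\V)=\DLM$.
\item[\rm(3)] $\D(\V)$ is finitely based.
\item[\rm(4)] $\D(\V)$ has an equational basis in finitely many variables.
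\item[\rm(5)] $\D(\V)$ has the finite model property.
\item[\rm(6)] $\D(\V)$ contains all finite commutative totally ordered monoids.
\end{enumerate}
\end{thmA}

The implications from (1) are Theorem~\ref{t:cgms}; our contribution is their converses. All proper varieties can be treated together because of the following result, in which $\NV$ is the variety of normal-valued $\ell$-groups.

\begin{theorem}[Holland~\cite{Hol}]\label{t:holland}
Every proper subvariety of $\LG$ is contained in $\NV$.
\end{theorem}

For $\NV$ we obtain a positive counterpart of Theorem~\ref{t:cgms}. It uses \emph{rigid} equations, which are defined by a linear condition on walks in a finite graph.

\begin{thmB}
An inverse-free equation is valid in $\NV$ if and only if it follows from the axioms of $\DLM$ and the inverse-free rigid equations.
\end{thmB}

As observed in~\cite{CGMS}, Theorem~\ref{t:cgms} does not extend to quasiequations. We show that no finite set of further axioms repairs this, and again settle the question for all varieties. By a \emph{monoid law} we mean an equation between two distinct words of a free monoid.

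\begin{thmC}
Let $\V$ be a variety of $\ell$-groups. Then $\Sub(\V)$ is finitely axiomatizable if and only if $\V$ is finitely based and satisfies a monoid law. If $\V$ satisfies no monoid law, then $\Sub(\V)$ has no quasiequational basis in finitely many variables.
\end{thmC}

The closest antecedents of this result are Mal'cev's theorem that the semigroups embeddable in groups are not finitely axiomatizable~\cite{Mal}, and the cancellative totally ordered semigroups of Chehata~\cite{Che} and Vinogradov~\cite{Vin} that embed in no group.

\section{From normal-valued $\ell$-groups to rigid equations}

In this section we axiomatize $\D(\NV)$ (Theorem~\ref{t:basis}) and find an equation that separates its finite members from $\Z$ (Proposition~\ref{p:fmp}).

We use the following standard facts (see~\cite{AF}). Every non-trivial variety of $\ell$-groups contains all Abelian $\ell$-groups. If $P$ is a prime subgroup of an $\ell$-group, then its right cosets form a chain and $g\mapsto Pg$ preserves meets and joins. The minimal prime subgroups have trivial intersection. A \emph{value} of $h\ne\e$ is a convex $\ell$-subgroup $Q$ that is maximal with respect to omitting $h$. It is prime, and its \emph{cover} $Q^*$ is the convex $\ell$-subgroup generated by $Q$ and $h$. An $\ell$-group is \emph{normal-valued} if each value $Q$ is normal in $Q^*$, and then $Q^*/Q$ embeds in $\R$.

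For an $\ell$-group $G$, the wreath product $G\Wr\Z$ is the $\ell$-group on $G^\Z\times\Z$ with
\[
(f,k)(g,l)=\bigl(i\mapsto f(i)g(i+k),\ k+l\bigr),
\]
where $(f,k)\le(g,l)$ if $k<l$, or $k=l$ and $f\le g$ pointwise. Since $\NV$ is closed under extensions~\cite{GHM}, it contains $G\Wr\Z$ whenever it contains $G$.

Distributing the operations turns any equation into finitely many equations $\bigwedge T\le\bigvee S$ in the same variables, where $T$ and $S$ are finite non-empty sets of group words. For an inverse-free equation this can be done in $\DLM$, and the words are then monoid words.

A \emph{graph equation} is an equation $\bigwedge T\le\bigvee S$ together with a finite directed graph, whose edges are the variables, and vertices $\iota,\tau$, such that the members of $T\cup S$ are walks from $\iota$ to $\tau$ that jointly cover the graph. Loops, parallel edges, and $\iota=\tau$ are allowed, and $x^{-1}$ traverses the edge $x$ backwards. Every equation $\bigwedge T\le\bigvee S$ is a graph equation on one vertex.

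A \emph{weighting} $w$ assigns a real number to each edge, and extends additively to words. It is \emph{separating} if $w(s)\le w(t)$ for all $s\in S$ and $t\in T$. It is \emph{exact} if there is a function $\pi$ on the vertices, called a \emph{potential}, with $w(x)=\pi(q)-\pi(p)$ for each edge $x\colon p\to q$. A graph equation is \emph{rigid} if all its separating weightings are exact.

\begin{lemma}\label{l:sound}
Every rigid equation is valid in $\NV$.
\end{lemma}
\begin{proof}
Suppose that a rigid equation $\bigwedge T\le\bigvee S$ fails under an assignment in $G\in\NV$, and identify words with their values. Choose a spanning tree of the underlying undirected graph, and let $g_p$ be the value of the tree path from $\iota$ to $p$. Replacing the value of each edge $x\colon p\to q$ by $g_pxg_q^{-1}$ multiplies every member of $T\cup S$ on the right by $g_\tau^{-1}$. So we may assume that the tree edges have value $\e$. We may also assume that the values of the edges generate $G$.

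Let $P$ be a value of $(\bigwedge T)(\bigvee S)^{-1}\vee\e$, which differs from $\e$. Then $Ps<Pt$ for all $s\in S$ and $t\in T$. The element $h=\bigvee_x|x|$ generates $G$ as a convex $\ell$-subgroup. Hence $h\notin P$, and $P$ extends to a value $Q$ of $h$ with cover $G$. We obtain a non-zero $\ell$-group homomorphism $G\to\R$ with kernel $Q\supseteq P$. Its values on the edges form a non-zero separating weighting that vanishes on a spanning tree. Such a weighting is not exact, a contradiction.
\end{proof}

Now let $\eps$ be a graph equation $\bigwedge T\le\bigvee S$ that is not rigid. Its separating weightings form a rational polyhedral cone and the exact ones form a subspace, so there is an integer weighting $w$ that is separating but not exact. If $\max_S w<\min_T w$, then $\eps$ fails in $\Z$.

Otherwise these two numbers have a common value $c$. Consider the graph with vertices $(p,k)$, for $k\in\Z$, and an edge $(x,k)\colon(p,k)\to(q,k+w(x))$ for each $x\colon p\to q$. Delete from $T$ and $S$ the walks of weight different from $c$. Lift the others to walks from $(\iota,0)$ to $(\tau,c)$, and retain the subgraph that they cover. We call the resulting graph equation $\eps'$ a \emph{refinement} of $\eps$; it is inverse-free if $\eps$ is. This construction is a syntactic form of the generation of $\NV$ by iterated wreath products of $\Z$, due to Glass, Holland, and McCleary~\cite{GHM}.

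\begin{lemma}\label{l:refine}
Let $\eps'$ be a refinement of $\eps$.
\begin{enumerate}
\item[\rm(a)] $\eps$ is obtained from $\eps'$ by substituting variables for variables and enlarging the meet and the join.
\item[\rm(b)] $\NV\models\eps$ if and only if $\NV\models\eps'$.
\item[\rm(c)] Either $\eps'$ has fewer walks than $\eps$, or it has the same number of walks and more vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), substitute $x$ for $(x,k)$. This also gives one direction of (b). For the other, suppose that $\eps'$ fails under an assignment in $G\in\NV$. Assign to $x$ the element $(f_x,w(x))$ of $G\Wr\Z$, where $f_x(k)$ is the value of $(x,k)$, or $\e$ if this edge was not retained. A walk $u\in T\cup S$ evaluates to a pair $(f_u,w(u))$, and if $w(u)=c$, then $f_u(0)$ is the value of its lift. The two sides of $\eps$ evaluate to
\[
\Bigl(\bigwedge\{f_t\mid t\in T,\ w(t)=c\},\,c\Bigr)
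\quad\text{and}\quad
\Bigl(\bigvee\{f_s\mid s\in S,\ w(s)=c\},\,c\Bigr).
\]
The inequality between them fails at coordinate $0$, so $\NV\not\models\eps$.

For (c), if no walk is deleted, then the projection from the new graph to the old one is surjective on vertices and edges. If it were also injective on vertices, the second coordinate would be a potential for $w$.
\end{proof}

If $\eps$ has $m$ walks of total length $L$, then all its iterated refinements have at most $L+1$ vertices. By (c), at most $m(L+1)$ successive refinements are possible.

\begin{theorem}\label{t:basis}
An inverse-free equation is valid in $\NV$ if and only if it follows from the axioms of $\DLM$ and the inverse-free rigid equations.
\end{theorem}
\begin{proof}
One direction is Lemma~\ref{l:sound}. For the other, it suffices to consider an inverse-free graph equation $\eps$ that is valid in $\NV$. Refine it for as long as possible. The last equation is valid in $\NV$, by Lemma~\ref{l:refine}(b), and hence in $\Z$. Having no refinement, it must be rigid. By Lemma~\ref{l:refine}(a), it implies $\eps$.
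\end{proof}

\begin{corollary}
Validity in $\NV$ of equations $\bigwedge T\le\bigvee S$ is decidable in polynomial time. Hence $\NV$ and $\D(\NV)$ have decidable equational theories.
\end{corollary}
\begin{proof}
Adding an exact weighting preserves separation. So a non-exact separating weighting exists if and only if some separating weighting is zero on a fixed spanning tree and $\pm1$ on some other edge. Linear programming finds one, if it exists, in polynomial time. Refine repeatedly, renumbering vertices and edges at each step, until reaching a rigid equation or a failure in $\Z$.
\end{proof}

For $\LG$, the validity problem for equations of this form is co-NP-complete~\cite{MS}.

The equation in the next result was shown in~\cite{CGMS} to hold in finite totally ordered monoids. It fails in $\Z$ at $x=-3$, $y=2$.

\begin{proposition}\label{p:fmp}
Every finite member of $\D(\NV)$ satisfies $xy^2\le\e\vee x^2y^3$.
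\end{proposition}
\begin{proof}
Suppose that the equation fails at $a,b$ in a finite $M\in\D(\NV)$. Choose a prime lattice filter $F$ containing $ab^2$ but neither $\e$ nor $a^2b^3$. For $m\ge5$, divide the monoid words in $x,y$ of length at most $m$ into those whose value at $a,b$ lies in $F$, forming $T_m$, and the rest, forming $S_m$. Then $\bigwedge T_m\le\bigvee S_m$ fails in $M$. By Lemma~\ref{l:sound}, it is not rigid as a graph equation on one vertex, so it has a separating weighting on the unit circle of $\R^2$. By compactness of the circle, a single $w\ne0$ is separating for all $m$.

From $w(\e)\le w(xy^2)$ and $w(x^2y^3)\le w(xy^2)$ we get $-2w(y)\le w(x)\le-w(y)$, and hence $w(x)<0<w(y)$. Choose $k\ge1$ such that $a^k$ and $b^k$ are idempotent. The words $x^{ki}y^{kj}$ with $i,j\ge1$ all have the same value in $M$, and their weights are unbounded in both directions. This is impossible, since words with value in $F$ have weight at least $w(\e)$, and all others have weight at most $w(xy^2)$.
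\end{proof}

\section{From rigid equations to finite totally ordered monoids}

In this section we construct finite totally ordered monoids that lie outside $\D(\NV)$ but satisfy all equations of $\Z$ in a prescribed number of variables (Proposition~\ref{p:models}), and deduce Theorem~\ref{t:main}. Our equations forbid a cycle of intervals in which each interval contains two disjoint copies of the next. This is related to the crossings that characterize non-Conradian orders~\cite{NR}. The use of long inconsistent cycles of inequalities with consistent proper parts goes back to Scott and Suppes~\cite{SS}.

Fix $n\ge5$, and let $i$ range over $\{1,\dots,n\}$, read cyclically. Consider the graph with vertices $\iota,\tau,P_i,Q_i$ and the $8n$ edges
\[
a_i,b_i\colon\iota\to P_i,\qquad h_i\colon P_i\to Q_i,\qquad
f_i,g_i\colon P_{i+1}\to Q_i,\qquad z_{i1},z_{i2},z_{i3}\colon Q_i\to\tau.
\]
Assign levels to the six directed paths from $\iota$ to $Q_i$ as follows:
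\[
\begin{array}{c|c|c|c|c}
\text{level}&0&1&2&3\\ \hline
\text{paths}&a_ih_i&a_{i+1}f_i,\ b_{i+1}f_i&a_{i+1}g_i,\ b_{i+1}g_i&b_ih_i
\end{array}
\]
Call a directed path $uz_{ij}$ from $\iota$ to $\tau$ \emph{complete}. Put it in $T_n$ if $u$ has level at least $j$, and in $S_n$ otherwise. Let $\eps_n$ be the graph equation $\bigwedge T_n\le\bigvee S_n$.

\begin{lemma}\label{l:cycle}
The equation $\eps_n$ is rigid. However, for each $m\in\{1,\dots,n\}$ there is a weighting that is positive on the members of $T_n$ avoiding $Q_m$ and negative on the members of $S_n$ avoiding $Q_m$.
\end{lemma}
\begin{proof}
Let $w$ be separating. Choose $c$ with $\max_{S_n}w\le c\le\min_{T_n}w$, and put $\gamma_{ij}=c-w(z_{ij})$ and $\lambda_i=w(b_i)-w(a_i)$. For $x,x'\in\{a_{i+1},b_{i+1}\}$,
\begin{equation}\label{e:chain}
w(a_ih_i)\le\gamma_{i1}\le w(xf_i)\le\gamma_{i2}\le w(x'g_i)\le\gamma_{i3}\le w(b_ih_i).
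\end{equation}
Thus $\lambda_i\ge2|\lambda_{i+1}|$ for all $i$. Going around the cycle gives $\lambda_i=0$ for all $i$, so equality holds throughout~\eqref{e:chain}. Hence $w$ has the potential $\iota\mapsto0$, $P_i\mapsto w(a_i)$, $Q_i\mapsto\gamma_{i1}$, $\tau\mapsto c$.

For the second claim, we may assume by cyclic symmetry that $m=n$. With $\mu_i=8^{-i}$, set
\[
w(a_i)=w(h_i)=0,\quad w(b_i)=8\mu_i,\quad w(f_i)=2\mu_i,\quad w(g_i)=5\mu_i,
\]
and give $z_{i1},z_{i2},z_{i3}$ the weights $-\mu_i,-4\mu_i,-7\mu_i$. For $i<n$ we have $w(b_{i+1})=\mu_i$, so the six paths in the table have weights $0,2\mu_i,3\mu_i,5\mu_i,6\mu_i,8\mu_i$, in that order. The complete paths through $Q_i$ therefore have the required signs.
\end{proof}

Let $\eps_n^+$ be the weaker equation obtained from $\eps_n$ by adding the words $a_{i+1}h_iz_{i1}$, for $1\le i<n$, to the meet. By Lemmas~\ref{l:sound} and~\ref{l:cycle}, it is valid in $\NV$. The extra words will be needed only for Proposition~\ref{p:continuum}.

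\begin{proposition}\label{p:models}
For each $n\ge5$, there is a finite commutative totally ordered monoid $M_n$ that fails $\eps_n^+$ and satisfies every inverse-free equation in at most $n-2$ variables that is valid in $\Z$.
\end{proposition}
\begin{proof}
Choose real numbers $0<p_1<\dots<p_n<q_1<\dots<q_n<1$ that, together with $1$, are linearly independent over $\Q$. Let $\delta$ be the exact weighting with potential $\iota\mapsto0$, $P_i\mapsto p_i$, $Q_i\mapsto q_i$, $\tau\mapsto1$. It is positive on every edge.

Let $C$ be the free commutative monoid on the edges. Distinct complete paths give distinct elements of $C$, and these are exactly the $u\in C$ with $\delta(u)=1$. Indeed, by linear independence, such a $u$ contains exactly one edge entering $\tau$, and as many edges entering as leaving each $P_i$ and each $Q_i$, counted with multiplicity. Define
\[
F=T_n\cup\{u\in C\mid\delta(u)>1\}.
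\]

\emph{Claim. If $U\subseteq C$ and $|U|<n$, then there is a weighting $w$ such that, for all $u$ in the submonoid generated by $U$, we have $u\in F$ if and only if $w(u)>1$.}

A divisor of a complete path contains at most one edge $z_{ij}$. So for some $m$, no member of $U$ that divides a complete path contains any $z_{mj}$. Every complete path that is a product of members of $U$ then avoids $Q_m$. Let $w_m$ be the weighting provided by Lemma~\ref{l:cycle}, and put $w=\delta+\eta w_m$. Choose $\eta>0$ so small that $w\ge\delta/2$ on edges, and that $w(u)-1$ has the sign of $\delta(u)-1$ for the finitely many $u\in C$ with $1\ne\delta(u)\le2$. The equivalence then holds for all $u$ with $\delta(u)\ne1$. By the choice of $w_m$, it also holds for complete paths avoiding $Q_m$. This proves the claim.

Define a preorder on $C$, compatible with multiplication, by
\[
u\preceq v\iff\text{for all $r\in C$, $ru\in F$ implies $rv\in F$.}
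\]
It is total. Otherwise there would be $r,r',u,v$ with $ru,r'v\in F$ and $rv,r'u\notin F$, and the claim for these four elements would give $2<w(rr'uv)\le2$. Let $M_n$ be the associated totally ordered quotient of $C$. It is finite, since all $u$ with $\delta(u)>1$ are identified.

The set $F$ is upward closed for $\preceq$ and disjoint from $S_n$. It contains $T_n$, and also each $a_{i+1}h_iz_{i1}$ with $i<n$, whose $\delta$-weight is $1+p_{i+1}-p_i$. Hence $\eps_n^+$ fails in $M_n$.

Finally, suppose that an inverse-free equation $\bigwedge T\le\bigvee S$ fails in $M_n$ at the classes of $u_1,\dots,u_k\in C$, where $k\le n-2$, and identify words with their values in $C$. Applying the definition of $\preceq$ to a least member of $T$ and a greatest member of $S$, we find $r\in C$ such that $rt\in F$ and $rs\notin F$ for all $t\in T$ and $s\in S$. The claim for $\{r,u_1,\dots,u_k\}$ gives $w(s)\le1-w(r)<w(t)$. So the finite system of strict homogeneous linear inequalities $s<t$ has a real solution, and therefore an integer solution. The equation fails in $\Z$.
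\end{proof}

\begin{corollary}\label{c:interval}
No subvariety of $\D(\NV)$ containing $\Z$ has an equational basis in finitely many variables, and none has the finite model property.
\end{corollary}
\begin{proof}
A basis in $k$ variables would hold in $M_n$ for $n\ge\max(5,k+2)$, whereas $M_n\notin\D(\NV)$. The second assertion follows from Proposition~\ref{p:fmp}.
\end{proof}

\begin{theorem}\label{t:main}
The following are equivalent for a non-trivial variety $\V$ of $\ell$-groups:
\begin{enumerate}
\item[\rm(1)] $\V=\LG$.
\item[\rm(2)] $\D(\V)=\DLM$.
\item[\rm(3)] $\D(\V)$ is finitely based.
\item[\rm(4)] $\D(\V)$ has an equational basis in finitely many variables.
\item[\rm(5)] $\D(\V)$ has the finite model property.
\item[\rm(6)] $\D(\V)$ contains all finite commutative totally ordered monoids.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{t:cgms}, condition (1) implies all the others. If (1) fails, then $\Z\in\D(\V)\subseteq\D(\NV)$ by Theorem~\ref{t:holland}. So (3), (4), and (5) fail by Corollary~\ref{c:interval}, while (2) and (6) fail because $M_5\notin\D(\V)$.
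\end{proof}

Taking $\V$ to be the variety of representable $\ell$-groups answers the question in~\cite[Section~5]{CGMS}.

\begin{corollary}
The inverse-free equational theory of totally ordered groups has no finite basis, and no basis in finitely many variables.
\end{corollary}

By Theorem~\ref{t:cgms}, only one subvariety of $\DLM$ contains the reducts of all $\ell$-groups. This uniqueness also fails, as badly as possible, in every other non-trivial case.

\begin{proposition}\label{p:continuum}
If $\V$ is a non-trivial proper subvariety of $\LG$, then continuum many subvarieties of $\DLM$ contain exactly the same reducts of $\ell$-groups as $\D(\V)$.
\end{proposition}
\begin{proof}
Since $a_ih_iz_{i1}\in S_n$, a failure of $\eps_n^+$ in a totally ordered monoid forces $a_1<\dots<a_n$. Thus $\eps_n^+$ holds in totally ordered monoids with fewer than $n$ elements. Choose $n_0=5$ and $n_{k+1}>\max(8n_k+2,|M_{n_k}|)$. By this observation and Proposition~\ref{p:models}, $M_{n_k}\models\eps_{n_l}^+$ if and only if $k\ne l$. So the varieties $\mathsf W_I$ generated by $\D(\V)$ and $\{M_{n_k}\mid k\in I\}$, for $I\subseteq\mathbb N$, are distinct.

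By J\'onsson's lemma~\cite{Jon}, each subdirectly irreducible member of $\mathsf W_I$ belongs to $\D(\V)$ or is commutative. An $\ell$-group has the same congruences as its inverse-free reduct, and Abelian $\ell$-groups belong to $\V$. Subdirect decomposition therefore shows that every reduct of an $\ell$-group in $\mathsf W_I$ belongs to $\D(\V)$.
\end{proof}

\section{From distributive $\ell$-monoids back to $\ell$-groups}

In this section we determine when $\Sub(\V)$ is finitely axiomatizable (Theorem~\ref{t:quasi}). We use the following elementary fact about monoid words $u,v$ in $x,y$:
\begin{equation}\label{e:words}
u\ne v\quad\Longrightarrow\quad uxv\ne vxu\ \text{ or }\ uyv\ne vyu.
\end{equation}
Indeed, if both equalities held and $u$ were shorter than $v$, then $v$ would begin with both $ux$ and $uy$. The opposite case is symmetric, and for equal lengths either equality gives $u=v$.

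Any monoid law yields one in two variables, by substituting $xy^i$ for its $i$th variable. Using~\eqref{e:words} and cancellation, a variety of $\ell$-groups with a monoid law therefore satisfies one of the form
\begin{equation}\label{e:ore}
x\,p(x,y)\approx y\,q(x,y).
\end{equation}
In this case Ore's classical construction of fractions applies.

\begin{proposition}\label{p:ore}
Suppose that $\V$ satisfies~\eqref{e:ore} and is defined relative to $\LG$ by a set $\Sigma$ of equations. Then $\Sub(\V)$ is axiomatized relative to $\DLM$ by the two cancellation laws, \eqref{e:ore}, and one effectively constructed inverse-free equation for each member of $\Sigma$.
\end{proposition}
\begin{proof}
Let $M\in\DLM$ be cancellative and satisfy~\eqref{e:ore}. Any two elements have a common right multiple, so $M$ has a group of fractions $G=MM^{-1}$. Give each $Ms^{-1}$, for $s\in M$, the lattice structure of $M$. The inclusion $Ms^{-1}\subseteq M(st)^{-1}$ corresponds to the lattice embedding $a\mapsto at$. Hence $G$, the directed union of these sets, is a lattice with $M$ as a sublattice.

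Left multiplication by an element of $M$ is a bijective lattice homomorphism of $G$, so all left translations of $G$ preserve the order. For right translations, let $as^{-1}\le bs^{-1}$ and $g\in G$, and write $s^{-1}g=ct^{-1}$ with $c,t\in M$. Then $as^{-1}g=(ac)t^{-1}\le(bc)t^{-1}=bs^{-1}g$. So $G$ is an $\ell$-group.

Whenever $a,b,c,d$ lie in a submonoid of an $\ell$-group and this submonoid satisfies~\eqref{e:ore}, we have $(ab^{-1})^{-1}=ba^{-1}$ and, for $\diamond\in\{\wedge,\vee\}$,
\begin{align*}
ab^{-1}\cdot cd^{-1}&=\bigl(a\,p(b,c)\bigr)\bigl(d\,q(b,c)\bigr)^{-1},\\
ab^{-1}\diamond cd^{-1}&=\bigl(a\,p(b,d)\diamond c\,q(b,d)\bigr)\bigl(b\,p(b,d)\bigr)^{-1}.
\end{align*}
Write each member of $\Sigma$ as $r\approx\e$. These rules express $r(x_1y_1^{-1},\dots,x_ky_k^{-1})$ as $r_1r_2^{-1}$ with $r_1,r_2$ inverse-free. Each equation $r_1\approx r_2$ is valid in $\V$, as are the other listed axioms. Conversely, if $M$ satisfies all these equations, then $G\models\Sigma$, so $M\in\Sub(\V)$.
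\end{proof}

For the opposite case we first locate a suitable totally ordered group. We need three results from group theory.
\begin{enumerate}
\item[(G1)] A finitely generated group is polycyclic-by-finite if each of its non-trivial finitely generated subgroups has a non-trivial finite quotient and, for some $m$, all its subgroups $\langle b^{-i}ab^i\mid i\in\Z\rangle$ can be generated by $m$ elements (Kim and Rhemtulla~\cite{KR}).
\item[(G2)] A polycyclic group with no free submonoid of rank two is nilpotent-by-finite (Rosenblatt~\cite{Ros}).
\item[(G3)] Every nilpotent group, and hence every nilpotent-by-finite group, satisfies a monoid law (Mal'cev; Neumann and Taylor~\cite{NT}).
\end{enumerate}
The first step of the next proof uses an argument from~\cite{LMR}; for the second, compare Reilly's work~\cite{Rei} on varieties whose totally ordered members are Abelian.

\begin{lemma}\label{l:free}
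If $\V$ satisfies no monoid law, then some totally ordered member of $\V$ has a free submonoid of rank two.
\end{lemma}
\begin{proof}
Let $\mathsf O$ be the elementary class of totally ordered members of $\V$. Assuming that none of them has such a submonoid, we find a monoid law of $\V$.

\emph{Step 1: $\mathsf O$ satisfies a monoid law $u(x,y)\approx v(x,y)$.}
By compactness and~\eqref{e:words}, there is an $m$ such that every pair of elements of a member of $\mathsf O$ satisfies a relation between distinct words of equal length at most $m$. After cancellation, these words differ in their first letters and in their last letters. Applied to the pair $b,ba$, and with $a_i=b^{-i}ab^i$, this gives
\[
a_l^{\alpha_l}\cdots a_0^{\alpha_0}=a_l^{\beta_l}\cdots a_0^{\beta_0},
\]
where $l<m$, the exponents are $0$ or $1$, $\alpha_l\ne\beta_l$, and $\alpha_0\ne\beta_0$. So $a_l\in\langle a_0,\dots,a_{l-1}\rangle$ and $a_0\in\langle a_1,\dots,a_l\rangle$. Conjugating by powers of $b$ shows that every $a_i$ belongs to $\langle a_0,\dots,a_l\rangle$.

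A non-trivial finitely generated totally ordered group maps onto a non-trivial subgroup of $\R$, and hence, as a group, onto $\Z$. By (G1) and (G2), all finitely generated members of $\mathsf O$ are therefore nilpotent-by-finite, and in particular finitely presented. So every pair of elements of a member of $\mathsf O$ satisfies the finitely many defining relations of some two-generator nilpotent-by-finite group. By compactness, finitely many of these groups suffice. Apply (G3) to their direct product.

\emph{Step 2: there is a $k$ such that, for all $G\in\V$, $g\in G$, and minimal primes $P$ of $G$, one of $g,g^2,\dots,g^k$ normalizes $P$.}
Suppose not, and take a counterexample for a given $k$. Inverting $g$ if necessary, assume that $Pg>P$. Then $P(g\vee\e)^i=Pg^i$ for $i\ge0$, so we may also assume that $g\ge\e$.

For $1\le i\le k$, the minimal primes $P$ and $P_i=g^{-i}Pg^i$ are incomparable. Choose positive $r\in P_i\setminus P$ and $s\in P\setminus P_i$, and put $r_i=r(r\wedge s)^{-1}$ and $s_i=s(r\wedge s)^{-1}$. Then $r_i\wedge s_i=\e$, $r_i\notin P$, and $s_i\notin P_i$. Since $P$ is prime,
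\[
b=\bigwedge_{i=1}^k\bigl(r_i\wedge g^is_ig^{-i}\bigr)\notin P.
\]
So $b>\e$ and $b\wedge g^{-i}bg^i=\e$ for $1\le i\le k$. By compactness, some member of $\V$ has elements $g\ge\e$ and $b>\e$ for which all the conjugates $g^{-i}bg^i$, $i\in\Z$, are pairwise disjoint.

These conjugates generate an $\ell$-subgroup $B$ that is a pointwise ordered direct sum of copies of $\Z$. If $d$ is a positive power of one of them, then $dg^{-1}\le d\wedge gdg^{-1}=\e$. Every member of $B$ lies below a finite join of such elements $d$, and hence below $g$. Thus $B\langle g\rangle$ is an $\ell$-subgroup isomorphic to the one formed by the pairs $(f,l)\in\Z\Wr\Z$ with $f$ finitely supported.

It follows that $\Q\Wr\Z\in\V$: a failure of an equation there involves only finitely many coordinates of the arguments, so we can set the others to zero and clear denominators. But the pairs $((2^ir)_{i\in\Z},l)$, with $r\in\Q$ and $l\in\Z$, form a totally ordered subgroup of $\Q\Wr\Z$. In the parameters $r,l$, its product is $(r,l)(r',l')=(r+2^lr',l+l')$. By uniqueness of binary expansions, $(0,1)$ and $(1,1)$ freely generate a free monoid, a contradiction.

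\emph{Step 3.} Let $n=k!$, and let $P$ be a minimal prime of $G\in\V$. Its normalizer $N$ contains all $n$th powers. As a union of right cosets of the prime $P$, it is a sublattice, and $N/P\in\mathsf O$. Hence $u(g^n,h^n)v(g^n,h^n)^{-1}\in P$ for all $g,h\in G$. Intersecting over $P$ gives $\V\models u(x^n,y^n)\approx v(x^n,y^n)$.
\end{proof}

We next adjoin a small element whose effect on comparisons can be controlled. For a word $w$ over an alphabet $Y\cup\{\zeta\}$, let $w^\circ$ be the word obtained by deleting all occurrences of $\zeta$.

\begin{lemma}\label{l:small}
If $\V$ satisfies no monoid law, then there are a totally ordered $H\in\V$, an infinite $Y\subseteq H$, and $\zeta\in H\setminus Y$ with $\zeta>\e$, such that the following hold for monoid words over $Y\cup\{\zeta\}$.
\begin{enumerate}
\item[\rm(a)] If $v^\circ$ and $w^\circ$ are distinct words, then $v\le w$ in $H$ if and only if $v^\circ\le w^\circ$ in $H$.
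\item[\rm(b)] If $w_1^\circ,\dots,w_{m-1}^\circ$ are non-empty and $\alpha_k,\beta_k\in\{0,1\}$, then the truth in $H$ of
\[
w_0\zeta^{\alpha_1}w_1\cdots\zeta^{\alpha_m}w_m\le w_0\zeta^{\beta_1}w_1\cdots\zeta^{\beta_m}w_m
\]
depends only on $w_0^\circ,\dots,w_m^\circ$ and the exponents.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{l:free}, some totally ordered $G\in\V$ has elements $x,y$ that freely generate a free monoid. We first find a totally ordered $H\in\V$ containing $G$, a normal convex subgroup $K$ of $H$, and $\e<\zeta\in K$, such that $x,y$ still freely generate a free monoid modulo $K$.

If $G$ has a least element $\zeta>\e$, then $\zeta$ is central and $K=\langle\zeta\rangle$ is convex; take $H=G$. If monoid words $u,v$ in $x,y$ agree modulo $K$, then $uxv=vxu$ and $uyv=vyu$, so $u=v$ by~\eqref{e:words}.

Otherwise, an elementary extension of $G$ contains an element $\zeta>\e$ below all strictly positive elements of $G$. Let $H=\langle G,\zeta\rangle$ and
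\[
K=\{h\in H\mid |h|<g\text{ whenever }\e<g\in G\}.
\]
Given $\e<g\in G$, choose $g_1\in G$ with $\e<g_1<g$; then $g_2=g_1\wedge g_1^{-1}g$ satisfies $g_2>\e$ and $g_2^2\le g$. It follows that $K$ is a convex subgroup. It is normal, since it contains $\zeta$ and is normalized by $G$, and it meets $G$ trivially.

In either case, the elements $xy^i$, $i\ge0$, freely generate a free monoid modulo $K$. So (a) holds for any set $Y$ of these elements. Write $\zeta^g=g^{-1}\zeta g$, and for $a,b\ge\e$ write $a\ll b$ if $a^j<b$ for all $j\ge1$. By the pigeonhole principle, we can choose $Y$ infinite so that one of the following holds:
\begin{enumerate}
\item[(i)] $\zeta\ll\zeta^g$ for all $g\in Y$;
\item[(ii)] $\zeta^g\ll\zeta$ for all $g\in Y$;
\item[(iii)] $\zeta$ and $\zeta^g$ are Archimedean equivalent for all $g\in Y$.
\end{enumerate}
Replace $H$ by $\langle Y,\zeta\rangle$ and $K$ by its intersection with this subgroup. With $s_k=w_k\cdots w_m$ and $\zeta_k=\zeta^{s_k}$, multiplying on the left by $s_0^{-1}$ turns the inequality in (b) into
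\begin{equation}\label{e:compare}
\zeta_1^{\alpha_1}\cdots\zeta_m^{\alpha_m}\le\zeta_1^{\beta_1}\cdots\zeta_m^{\beta_m}.
\end{equation}

Conjugation preserves $\ll$, and conjugation by $\zeta$ fixes $\zeta$. In case (i), we therefore have $\zeta\ll\zeta^w$ whenever $w^\circ$ is non-empty. So $\zeta_m\ll\dots\ll\zeta_1$, and~\eqref{e:compare} is decided by the first $k$, if any, with $\alpha_k\ne\beta_k$. Similarly, in case (ii) it is decided by the last such $k$.

In case (iii), the convex subgroup $C$ generated by $\zeta$ and the convex subgroup $C_0=\{h\mid |h|\ll\zeta\}$ are normal in $H$. Since $C_0\subseteq K$, we may replace $H$ by $H/C_0$ without affecting (a). Then $C$ is Archimedean, so it embeds in $\R$ with $\zeta\mapsto1$. Order-preserving automorphisms of subgroups of $\R$ are multiplications by positive reals, so conjugation on $C$ defines a homomorphism $\chi\colon H\to\R^{>0}$ with $\chi(\zeta)=1$. Now~\eqref{e:compare} reads $\sum_k\alpha_k\chi(s_k^\circ)\le\sum_k\beta_k\chi(s_k^\circ)$, which proves (b).
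\end{proof}

The obstruction to embeddability used below is of the polyhedral type introduced by Lambek~\cite{Lam}.

\begin{proposition}\label{p:local}
Suppose that $\V$ satisfies no monoid law. For each $n\ge5$, there is a cancellative totally ordered monoid $L_n$ that embeds in no group, although each of its subalgebras generated by at most $n-2$ elements embeds in a totally ordered member of $\V$.
\end{proposition}
\begin{proof}
Take $H,Y,\zeta$ from Lemma~\ref{l:small}. Let $X=\{a_i,b_i,c_i,d_i\mid1\le i\le n\}$, with indices read cyclically, and consider the relations
\[
(C_i)\quad a_ic_i=b_ic_{i+1},\qquad\qquad(D_i)\quad a_id_i=b_id_{i+1}.
\]
In a group, $(C_i)$ and $(D_i)$ give $c_i^{-1}d_i=c_{i+1}^{-1}d_{i+1}$. If they hold for all $i<n$, then $d_n^{-1}c_n=d_1^{-1}c_1$, and $(D_n)$ implies $(C_n)$. We construct $L_n$ so that it satisfies all these relations except $(C_n)$.

Choose distinct $p_1,\dots,p_n,q,r,z\in Y$. Put $k_i=2^i$ for $1\le i\le n$, with $k_{n+1}=k_1$, and $N=2^n$. Define a homomorphism of free monoids $\theta\colon X^*\to Y^*$ by
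\[
\theta(a_i)=p_iz^{k_i},\quad\theta(b_i)=p_iz^{k_{i+1}},\quad
\theta(c_i)=z^{N-k_i}q,\quad\theta(d_i)=z^{N-k_i}r.
\]
We claim that if $\theta(u)=\theta(v)$, then $v$ arises from $u$ by applying relations $(C_i)$ and $(D_i)$ to disjoint two-letter factors. Indeed, each letter of $u$ contributes exactly one letter other than $z$ to $\theta(u)$. This letter and the adjacent powers of $z$ determine the letter of $u$, except within factors $p_iz^lq$ and $p_iz^lr$. In such a factor, $l=N+k_h-k_j$, where $h=i$ or $h=i+1$ according as the first letter is $a_i$ or $b_i$, and $j$ is the index of the second letter. A non-zero difference of powers of two determines both powers. So the only ambiguity occurs when $h=j$, and it is the one described by $(C_i)$ or $(D_i)$.

For $1\le j<n$, form the word $\Phi_j(u)$ from $\theta(u)$ by inserting $\zeta$ after the image of each occurrence of $c_1,\dots,c_j$ in $u$, except for occurrences of $c_j$ that immediately follow $a_j$. Then:
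\begin{enumerate}
\item[(1)] $\Phi_j(uv)=\Phi_j(u)\Phi_j(v)$, unless $u$ ends in $a_j$ and $v$ begins with $c_j$;
\item[(2)] the two sides of each relation other than $(C_n)$ have the same image under $\Phi_j$;
\item[(3)] $\Phi_j(a_nc_n)=p_nz^Nq$ and $\Phi_j(b_nc_1)=p_nz^Nq\zeta$.
\end{enumerate}

Define a total preorder on $X^*$ by letting $u\preceq v$ if $\Phi_j(u)\le\Phi_j(v)$ in $H$. \emph{This preorder does not depend on $j$.} If $\theta(u)\ne\theta(v)$, this follows from Lemma~\ref{l:small}(a). If $\theta(u)=\theta(v)$, write
\[
u=u_0A_1u_1\cdots A_mu_m,\qquad v=v_0B_1v_1\cdots B_mv_m,
\]
where $A_k,B_k\in\{a_nc_n,b_nc_1\}$, and $u_k$ and $v_k$ differ only by relations other than $(C_n)$. By (1) and (2), $\Phi_j(u_k)=\Phi_j(v_k)$. By (1) and (3), the comparison of $\Phi_j(u)$ with $\Phi_j(v)$ therefore has the form in Lemma~\ref{l:small}(b), with $w_k=\Phi_j(u_k)p_nz^Nq$ for $k<m$ and $w_m=\Phi_j(u_m)$. Neither the words $w_k^\circ$ nor the exponents depend on $j$, as required.

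The words not ending in $a_j$ form a submonoid $W_j$ of $X^*$, on which $\Phi_j$ is a homomorphism by (1). Any $n-2$ words lie in a common $W_j$ with $j<n$. Applying this to three words $u,v,w$, we obtain
\[
u\preceq v\iff uw\preceq vw\iff wu\preceq wv.
\]
The quotient $L_n$ of $X^*$ associated with $\preceq$ is thus a cancellative totally ordered monoid. A subalgebra generated by at most $n-2$ elements lies in the image of some $W_j$, and $\Phi_j$ embeds this image in $H$. Finally, by (2) and (3), $L_n$ satisfies all the relations except $(C_n)$, so it embeds in no group.
\end{proof}

\begin{theorem}\label{t:quasi}
Let $\V$ be a variety of $\ell$-groups. Then $\Sub(\V)$ is finitely axiomatizable if and only if $\V$ is finitely based and satisfies a monoid law. If $\V$ satisfies no monoid law, then $\Sub(\V)$ has no quasiequational basis in finitely many variables.
\end{theorem}
\begin{proof}
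If $\V$ satisfies no monoid law, then $L_n\notin\Sub(\V)$, but $L_n$ satisfies every quasiequation of $\Sub(\V)$ in at most $n-2$ variables. This proves the last assertion. If $\V$ is finitely based and satisfies a monoid law, then Proposition~\ref{p:ore} gives a finite axiomatization.

Suppose, conversely, that $\Sub(\V)$ is finitely axiomatizable. By compactness it has a finite quasiequational basis, so $\V$ satisfies a monoid law. Monoid homomorphisms between groups preserve inverses, so an $\ell$-group belongs to $\V$ exactly when its reduct belongs to $\Sub(\V)$. Hence $\V$ is finitely axiomatizable and, again by compactness, finitely based.
\end{proof}

For example, if $\V$ is the variety of nilpotent $\ell$-groups of class at most $c$, where $c\ge1$, then $\Sub(\V)$ is finitely axiomatizable and $\D(\V)$ is not. Since free groups can be totally ordered, the reverse holds for $\LG$, and neither class is finitely axiomatizable for the representable or the normal-valued variety. Theorems~\ref{t:main} and~\ref{t:quasi} exclude the remaining possibility.

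\begin{corollary}
There is no non-trivial variety of $\ell$-groups whose inverse-free equational theory and inverse-free quasiequational theory are both finitely based.
\end{corollary}

\end{document}
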